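\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\newcommand{\dual}{{\scriptscriptstyle\vee}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{{\mathcal E}nd\,}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OOO}{{\mathcal O}}
\newcommand{\III}{{\mathcal I}}
\newcommand{\EEE}{{\mathcal E}}
\newcommand{\NNN}{{\mathcal N}}
\newcommand{\TTT}{{\mathcal T}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\lra}{\longrightarrow}

\title[Quartic 3-fold: 28 Pfaffians and the Abel--Jacobi map]
{Quartic 3-fold: twenty-eight Pfaffians and the Abel--Jacobi map}
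\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Iliev and Markushevich showed that the linear Pfaffian representations of a
generic quartic 3-fold form a smooth moduli space of dimension 7, whose map
to the intermediate Jacobian is unramified. A short proof of this theorem is
given, including the existence of the representations. It rests on one exact
sequence of matrices, checked directly, and on one example, checked by
evaluating four traces. Neither a computer calculation nor a resolution of the
square of the ideal of a curve is needed.
\end{abstract}

\maketitle

\section*{Introduction}

This paper concerns the rank 2 vector bundles that arise when the equation of
a complex quartic threefold $X$ is written as the Pfaffian of a skew-symmetric
$8\times 8$ matrix of linear forms. Their sections vanish on arithmetically
Cohen--Macaulay (ACM) half-canonical curves of degree 14 and genus 15 lying on
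no quadric. Write $M_X$ for the family of the bundles and $H_X$ for that of
the curves.

In \cite{IM}, Iliev and Markushevich obtained the following picture for
generic $X$. The moduli space $M_X$ is non-empty and smooth of dimension 7,
and $H_X$ is a $\PP^7$-bundle over it. The Abel--Jacobi map of $H_X$ descends
to a quasi-finite map $M_X\to J^2(X)$ whose differential is everywhere
injective, a property called \'etale in \cite{IM}. Consequently all the
components of $M_X$ have non-negative Kodaira dimension. The assertion on the
Abel--Jacobi map is their main result, Theorem 4.4.

Their argument has two substantial inputs. The first is a Macaulay 2
computation, showing that 140 explicit quartics span a space of dimension 70;
it gives the existence of Pfaffian representations. Schreyer's appendix to
\cite{B} also uses a computer for this. Brambilla and Faenzi \cite{BF} later
proved existence on every smooth quartic containing a line with normal bundle
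$\OOO\oplus\OOO(-1)$, by a recursion that deforms non-locally free sheaves.
The second input is R\o dland's resolution \cite{Ro} of the square of a
Pfaffian ideal, from which $h^1(\NNN_{C/\PP^4}(-1))$, and then the rank of the
Abel--Jacobi map, are computed. We know of no other treatment of this step.

Here we prove all the statements of the second paragraph without these inputs
and without using any result of \cite{IM}. Let $\EEE\in M_X$, and let $I$ be
the ideal of the 28 Pfaffians of order 6 in the polynomial ring $S$. A few
lines of matrix algebra show that $\bigoplus_kH^1(\End\EEE(k))$ is dual to
$S/I$, and this computation serves twice. First, with Serre duality, it
reduces existence to the linear independence of the 28 cubics for one matrix.
For an $SL(2)$-equivariant matrix, independence follows from the non-vanishing
of four sums of four fractions. Second, it shows that every non-zero tangent
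vector to $M_X$ has a non-zero multiple in the one-dimensional space
$H^1(\End\EEE(3))$. So the injectivity of the differential reduces to the
non-vanishing of one linear form, and this holds because the curves are cut
out by cubics.

Several ideas are borrowed. The passage between matrices, bundles and curves
is Beauville's \cite{B}. As in \cite{IM}, existence is obtained by Adler's
method of differentiating the Pfaffian map, and the Abel--Jacobi map is
studied through the classical formula for its differential \cite{W}. Our exact
sequence is one half of the J\'ozefiak--Pragacz complex \cite{JP}.
Proposition \ref{cohomology} is an explicit form, in our case, of the theorem
of Mohan Kumar, Rao and Ravindra \cite{MRR1}, \cite{MRR2} that
$\bigoplus_kH^2(\End\EEE(k))$ is cyclic; that theorem was applied to the
smoothness of moduli on quartics in \cite{BBR}. The class of the normal
sequence of a hypersurface is tied to $\Ext^2$ in \cite{KMM}, and related
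non-vanishing arguments for Griffiths' infinitesimal invariant in degree at
least 5, going back to X.~Wu, appear in \cite{Ra}, \cite{LRR}. What we add is
the example of Lemma \ref{example}, the reduction to it, and the argument of
Lemmas \ref{lambda} and \ref{kernel}.

We do not discuss the irreducibility of $M_X$. The word occurs in
\cite[Theorem 2.3]{IM}, but the introduction of that paper lists the question
as open, and Theorem 4.4 there is stated for arbitrary components.

Section 1 contains the exact sequence and the cohomology of $\End\EEE$.
Section 2 gives the existence and smoothness of $M_X$. Section 3 describes
$H_X$, and Section 4 proves the main result, Theorem \ref{AJ}.

\section{Generalities and the symmetric square}

Put $S=\CC[x_0,\ldots,x_4]$, $\OOO=\OOO_{\PP^4}$ and
$H^i_*(\mathcal F)=\bigoplus_kH^i(\mathcal F(k))$. Let $X\subset\PP^4$ be a
smooth quartic. Recall that $\omega_X=\OOO_X(-1)$, that $\OOO_X(1)$ generates
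$\Pic X$, and that $H^1_*(\OOO_X)=H^2_*(\OOO_X)=0$.

A {\em Pfaffian representation} of $X$ is a skew-symmetric $8\times8$ matrix
$M=(m_{ij})$ of linear forms such that $F=\Pf M$ is an equation of $X$. The
representations $M$ and $gMg^t$, $g\in GL(8)$, are called equivalent. The
principal Pfaffians of order 6 of $M$, with suitable signs, form a
skew-symmetric matrix of cubics $P=(P_{ij})$, and
\begin{equation}\label{adjoint}
MP=PM=F\cdot\one,\qquad \partial\Pf/\partial m_{ij}=\pm P_{ij}.
\end{equation}
Let $I\subset S$ be the ideal generated by the 28 cubics $P_{ij}$, $i<j$.

Since $X$ is smooth, (\ref{adjoint}) shows that $P$ vanishes at no point of
$\PP^4$. So $M$ has rank 6 at every point of $X$. Its cokernel is killed by
$F$, and is therefore a rank 2 vector bundle $\EEE$ on $X$:
\begin{equation}\label{resE}
0\lra\OOO(-1)^8\stackrel{M}{\lra}\OOO^8\lra\EEE\lra0 .
\end{equation}
The alternating form $u^tPv \bmod F$ descends to $\EEE$ and vanishes nowhere.
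We denote it by $u\wedge v$; it identifies $\det\EEE$ with $\OOO_X(3)$ and
$\EEE^\dual$ with $\EEE(-3)$. By (\ref{resE}), $\EEE$ is globally generated,
$h^0(\EEE)=\chi(\EEE)=8$, and
\begin{equation}\label{ACM}
H^1_*(\EEE)=H^2_*(\EEE)=0,\qquad H^0(\EEE(-1))=0 .
\end{equation}
The last equality shows that $\EEE$ is stable, hence simple. Riemann--Roch
reads $\chi(\EEE)=36-2c_2$, so $c_2=14$.

Conversely, by \cite[Corollary 2.4 and (2.3)]{B}, every rank 2 bundle on $X$
with determinant $\OOO_X(3)$ satisfying (\ref{ACM}) comes from a Pfaffian
representation, unique up to equivalence. Let $M_X$ be the set of these
bundles in the moduli space $M_X(2;3,14)$ of stable rank 2 bundles with
$c_1=3$, $c_2=14$. (Twisting by $\OOO_X(-2)$ identifies this space with
$M_X(2;-1,6)$.) The set $M_X$ is open by semicontinuity, because in a bounded
family of bundles only finitely many twists can have intermediate cohomology.

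Denote by $\mathsf M$, $\mathsf A$, $\mathsf S$ the spaces of all, of
skew-symmetric and of symmetric complex $8\times8$ matrices.

\begin{lemma}\label{square}
The sequence
$$
0\to\OOO(-5)\stackrel{P}{\lra}\mathsf A\otimes\OOO(-2)
\stackrel{\alpha}{\lra}(\mathsf M/\CC\one)\otimes\OOO(-1)
\stackrel{\beta}{\lra}\mathsf S\otimes\OOO\to S^2\EEE\to0,
$$
where $\alpha(A)=MA$ and $\beta(B)=BM-MB^t$, is exact.
\end{lemma}

\begin{proof}
We work over the local ring of a point of $\PP^4$. We have $\beta(\one)=0$,
$MP=F\cdot\one$ and, for an arbitrary matrix $A$,
\begin{equation}\label{composite}
\beta(MA)=M(A+A^t)M .
\end{equation}
So the sequence is a complex. Its right end is the usual presentation of the
symmetric square of a cokernel.

Suppose that $MA=f\cdot\one$. Then $FA=fP$. Some entry of $P$ is a unit, so
$F$ divides $f$ and $A$ is a multiple of $P$.

Suppose that $BM=MB^t$. Then $B$ induces an endomorphism of $\EEE$.
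Multiplying by $P$ on both sides and cancelling $F$, we get $PB=B^tP$, so this
endomorphism is self-adjoint for the symplectic form of $\EEE$. In rank 2, a
self-adjoint endomorphism is a scalar. Hence $B=f\cdot\one+MA$ for some
function $f$ and some matrix $A$, and $A$ is skew-symmetric by
(\ref{composite}).
\end{proof}

\begin{proposition}\label{cohomology}
Let $M$ be a Pfaffian representation of a smooth quartic, and let
$r=28-\dim I_3$ be the number of linear relations among the $P_{ij}$, $i<j$.

(i) There are isomorphisms $H^1(\End\EEE(k))\simeq(S/I)_{3-k}^\dual$,
compatible with multiplication by forms. In particular, $h^1(\End\EEE(3))=1$,
and no non-zero element of $H^1(\End\EEE)$ is killed by all cubic forms.

(ii) $h^1(\End\EEE)=7+r$ and $h^2(\End\EEE)=r=\dim(S/I)_4$.
\end{proposition}

\begin{proof}
As $\End\EEE=\OOO_X\oplus(S^2\EEE)(-3)$, we can compute $H^1$ and $H^2$ of
$\End\EEE(k)$ from the sequence of Lemma \ref{square} twisted by $\OOO(k-3)$.
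Line bundles on $\PP^4$ have no intermediate cohomology, so $H^1(\End\EEE(k))$
is the kernel of
\begin{equation}\label{H4}
H^4(\OOO(k-8))\stackrel{P}{\lra}H^4(\OOO(k-5))^{28}.
\end{equation}
This map is the transpose of $(P_{ij}):S_{-k}^{28}\to S_{3-k}$, which gives
the isomorphisms. The product of $\xi\in(S/I)_3^\dual$ and a cubic $g$ is the
number $\xi(g)\in S_0^\dual=\CC$, and (i) follows.

For $k=0$ the next term $H^4(\OOO(-4))^{63}$ is zero, so $H^2(\End\EEE)$ is
the cokernel of (\ref{H4}). The latter is now a map $\CC^{35}\to\CC^{28}$ of
rank $28-r$, whence $h^1=7+r$ and $h^2=r$. Finally, Serre duality and (i) give
$h^2(\End\EEE)=h^1(\End\EEE(-1))=\dim(S/I)_4$.
\end{proof}

\section{Pfaffian representations of a generic quartic 3-fold}

\begin{lemma}\label{example}
There is a skew-symmetric $8\times8$ matrix of linear forms in five variables
whose $28$ principal Pfaffians of order $6$ are linearly independent.
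\end{lemma}

\begin{proof}
Let $V_n$ be the irreducible representation of $SL(2)$ of dimension $n+1$.
Identify $\CC^8$ with $V_7$, and let $J$ be the matrix of its invariant
symplectic form. The self-adjoint operators form the representation
$$
\Lambda=\{T\in\mathsf M\mid JT\in\mathsf A\}\simeq\wedge^2V_7
=V_0\oplus V_4\oplus V_8\oplus V_{12}.
$$
The summands are self-dual and pairwise non-isomorphic, hence orthogonal for
the form $\tr(TT')$. Our matrix is $M(T)=JT$, where $T$ runs over the
5-dimensional summand $V_4$. For invertible $T$ we have
$P(T)=\Pf(JT)\,T^{-1}J^{-1}$. So it suffices to show that the inverses of the
invertible elements of $V_4$ span the 28-dimensional space $\Lambda$. Their
span is $SL(2)$-invariant, hence is the sum of some of the four summands. It
is thus enough to find one $T\in V_4$ whose inverse is orthogonal to none of
the summands.

Let $h=\operatorname{diag}(7,5,\ldots,-7)$ be the weight operator, an element
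of $\mathfrak{sl}_2\simeq V_2$. The power $h^{2j}$ is self-adjoint and comes
from $V_2^{\otimes2j}$, so for $j\le3$ it is a vector of weight zero in
$V_0\oplus V_4\oplus\cdots\oplus V_{4j}$. Each summand has just one line of
weight zero. Hence orthogonalizing $1,h^2,h^4,h^6$ gives diagonal matrices
$T_j\in V_{4j}$. Their eigenvalues on the eigenspaces of $h$ are as follows:
$$
\begin{array}{c|rrrr|c}
h&\pm1&\pm3&\pm5&\pm7&\frac12\tr(T_jT_1^{-1})\\[2pt]\hline
T_0&1&1&1&1&64/105\\
T_1&-5&-3&1&7&4\\
T_2&9&-3&-13&7&-64/5\\
T_3&-5&9&-5&1&-48/7
\end{array}
$$
(To check them, note that the four rows of eigenvalues are orthogonal, that
$4T_1=h^2-21$, and that $12T_2=7T_1^2-16T_1-147$.) There is no zero in the
last column, so $T=T_1$ is as required.
\end{proof}

\begin{theorem}\label{moduli}
A generic quartic $3$-fold $X$ admits a Pfaffian representation. The space
$M_X$ of equivalence classes of such representations is a smooth open subset
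of $M_X(2;3,14)$ of pure dimension $7$.
\end{theorem}

\begin{proof}
Consider the map $\Pf:\mathsf A\otimes S_1\to S_4$. By (\ref{adjoint}), the
image of its differential at $M$ is $I_4$. The Pfaffian hypersurface in
$\PP(\mathsf A)=\PP^{27}$ is singular only along the matrices of rank $\le4$,
a locus of codimension 6 in $\PP^{27}$. So by Bertini's theorem a generic $M$
defines a smooth quartic. By Lemma \ref{example}, a generic $M$ also has
$r=0$. Proposition \ref{cohomology} (ii) then gives $I_4=S_4$, and $\Pf$ is
dominant.

By generic smoothness, the differential of $\Pf$ is surjective at {\em every}
point of a generic fiber. Thus $(S/I)_4=0$ for every representation of a
generic $X$. Applying Proposition \ref{cohomology} (ii) again, we get
$h^2(\End\EEE)=0$ and $h^1(\End\EEE)=7$ for all $\EEE\in M_X$.
\end{proof}

\section{Half-canonical curves of genus 15 in $X$}

For a smooth quartic $X$, let $H_X\subset\Hilb(X)$ be the set of ACM curves
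$C\subset X$, possibly singular or non-reduced, that lie on no quadric and
satisfy $\omega_C\simeq\OOO_C(2)$. Such a curve has $h^0(\OOO_C)=1$,
arithmetic genus $h^0(\OOO_C(2))=15$, and hence degree 14. We write $\III_C$
for its ideal sheaf in $X$, and $\NNN=\NNN_{C/X}$.

\begin{lemma}\label{serre}
Taking the scheme of zeros is a bijection from the set of pairs $(\EEE,[s])$,
where $\EEE\in M_X$ and $[s]\in\PP(H^0(\EEE))$, onto $H_X$. Every $C\in H_X$
is cut out in $\PP^4$, as a scheme, by seven cubics: the principal Pfaffians
of order $6$ of a skew-symmetric $7\times7$ matrix of linear forms.
\end{lemma}

\begin{proof}
Since $H^0(\EEE(-1))=0$ and $c_2\ne0$, a section $s\ne0$ vanishes on a
non-empty scheme $C$ of pure codimension 2, and we have
\begin{equation}\label{koszul}
0\lra\OOO_X\stackrel{s}{\lra}\EEE\stackrel{s\wedge}{\lra}\III_C(3)\lra0 .
\end{equation}
Then $\NNN=\EEE|_C$, and $\omega_C=\OOO_C(2)$ by adjunction. By (\ref{ACM}),
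$H^1_*(\III_C)=0$ and $H^0(\III_C(2))=0$, so $C\in H_X$.

Conversely, for $C\in H_X$ the space
$\Ext^1(\III_C(3),\OOO_X)=H^0(\omega_C(-2))$ is spanned by a nowhere vanishing
section. So Serre's construction gives an extension (\ref{koszul}) with $\EEE$
locally free, and the pair $(\EEE,s)$ is unique up to isomorphism. From
(\ref{koszul}) we get $H^1_*(\EEE)=0$ and $H^0(\EEE(-1))=0$, and then
$H^2_*(\EEE)=0$ by Serre duality. Thus $\EEE\in M_X$. As $\EEE$ is simple,
$[s]$ is determined by $C$.

Replacing $M$ by an equivalent matrix, we may take for $s$ the image of the
last basis vector of $\OOO^8$. By (\ref{koszul}), the cubics
$P_{18},\ldots,P_{78}$ generate $\III_C$. They also generate the ideal sheaf
of $C$ in $\PP^4$, because $F=\sum_im_{8i}P_{i8}$.
\end{proof}

Tensoring (\ref{koszul}) by $\EEE(-3)$ and using (\ref{ACM}), we find
$H^1_*(\EEE\otimes\III_C)=H^1_*(\End\EEE)$ and
$h^0(\EEE\otimes\III_C)=h^0(\End\EEE)=1$. So restriction to $C$ gives an exact
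sequence of graded $S$-modules
\begin{equation}\label{delta}
H^0_*(\EEE)\lra H^0_*(\NNN)\stackrel{\delta}{\lra}H^1_*(\End\EEE)\lra0,
\qquad\dim\ker\delta_0=8-1=7,
\end{equation}
where $\delta_k$ is the part of $\delta$ in degree $k$.

\begin{proposition}\label{bundle}
For generic $X$, the set $H_X$ is a smooth open subset of $\Hilb(X)$ of pure
dimension $14$. Serre's construction is a morphism $\phi:H_X\to M_X$ that
identifies $H_X$ with the projectivization of a rank $8$ vector bundle.
\end{proposition}

\begin{proof}
A moduli space of stable sheaves $\EEE$ has a universal family if the numbers
$\chi(\EEE\otimes\mathcal G)$, for $\mathcal G$ coherent, have no common
divisor \cite[Theorem 4.6.5]{HL}. Here a point and a line of $X$ give the
numbers 2 and 5. So the spaces $H^0(\EEE)$ form a rank 8 bundle on $M_X$. Its
projectivization $Y$ is smooth of dimension 14 by Theorem \ref{moduli}. The
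schemes of zeros form a flat family over $Y$ and, by Lemma \ref{serre}, define
an injective morphism $Y\to\Hilb(X)$ with image $H_X$.

By (\ref{delta}), the tangent space $H^0(\NNN)$ to $\Hilb(X)$ at any
$C\in H_X$ has dimension $7+7=14$. Hence $\Hilb(X)$ is smooth of dimension 14
at $C$. An injective morphism between smooth complex varieties of the same
dimension is an open embedding.
\end{proof}

\section{Abel--Jacobi map}

Let $X$ be any smooth quartic and $C\in H_X$ a smooth curve, with associated
pair $(\EEE,s)$. The cotangent space of $J^2(X)$ is
$H^1(\Omega^2_X)=H^1(\TTT_X(-1))$. The product
$\wedge:\NNN\otimes\NNN(-1)\to\OOO_C(2)=\omega_C$ makes $H^1(\NNN(-1))$ dual
to $H^0(\NNN)$. We use the classical description of the infinitesimal
Abel--Jacobi map $a_C:H^0(\NNN)\to H^1(\Omega_X^2)^\dual$, due to Griffiths
(see \cite[Section 2]{W}): up to a non-zero constant, its transpose is the map
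$$
\rho:H^1(\TTT_X(-1))\lra H^1(\NNN(-1))
$$
induced by the projection $\TTT_X\to\NNN$.

Let $\kappa\in H^1(\NNN(-4))$ be the class of the extension
\begin{equation}\label{normal}
0\lra\NNN\lra\NNN_{C/\PP^4}\lra\OOO_C(4)\lra0 ,
\end{equation}
and define a linear form $\lambda:H^0(\NNN(3))\to H^1(\omega_C)=\CC$ by
$\lambda(w)=w\wedge\kappa$.

\begin{lemma}\label{lambda}
$\ker\lambda=\ker\delta_3$.
\end{lemma}

\begin{proof}
Under the identification $\NNN(3)=\NNN^\dual(6)$, the form $\lambda$ is, up to
sign, the coboundary map of the twisted dual of (\ref{normal}),
$$
0\lra\OOO_C(2)\lra\NNN^\dual_{C/\PP^4}(6)\lra\NNN^\dual(6)\lra0 .
$$
Since $C$ is cut out by cubics, the middle term is a quotient of
$\OOO_C(3)^7=\omega_C(1)^7$. So its $H^1$ vanishes, and $\lambda\ne0$.

If $t\in H^0(\EEE(3))$, then $t|_C$, viewed as a section of
$\NNN^\dual(6)=(\III_C/\III_C^2)(6)$, is the class of $\pm s\wedge t$. The
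section $s\wedge t$ of $\OOO_X(6)$ is the restriction of a sextic form
vanishing on $C$, and this form lifts $t|_C$ to the middle term. Hence
$\lambda(t|_C)=0$, that is, $\ker\delta_3\subset\ker\lambda$. Both spaces are
hyperplanes, the first by (\ref{delta}) and Proposition \ref{cohomology} (i).
\end{proof}

\begin{lemma}\label{kernel}
$\dim\ker a_C\le7$.
\end{lemma}

\begin{proof}
The class $\kappa$ is the image of the class
$\tilde\kappa\in H^1(\TTT_X(-4))$ of
$$
0\lra\TTT_X\lra\TTT_{\PP^4}|_X\lra\OOO_X(4)\lra0 .
$$
Let $v\in\ker a_C$. Then $v$ is orthogonal to the image of $\rho$, so for
every cubic form $g$ we have $\lambda(gv)=v\wedge\rho(g\tilde\kappa)=0$. By
Lemma \ref{lambda}, $g\,\delta_0(v)=\delta_3(gv)=0$ for all $g$. By
Proposition \ref{cohomology} (i), $\delta_0(v)=0$. Thus $\ker a_C$ lies in the
7-dimensional space $\ker\delta_0$.
\end{proof}

\begin{theorem}\label{AJ}
Let $X$ be a generic quartic $3$-fold and $\Phi:H_X\to J^2(X)$ the
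Abel--Jacobi map, taken with respect to a fixed $1$-cycle of degree $14$. Then
$\Phi=\psi\circ\phi$ for a morphism $\psi:M_X\to J^2(X)$ that is quasi-finite
and has injective differential at every point. All the components of
$\Phi(H_X)$ have dimension $7$, and every non-empty fiber of $\Phi$ is a
disjoint union of finitely many copies of $\PP^7$.
\end{theorem}

\begin{proof}
A morphism from $\PP^7$ to an Abelian variety is constant, and $\phi$ has
local sections by Proposition \ref{bundle}. So $\Phi=\psi\circ\phi$ for a
morphism $\psi$.

Take any $\EEE\in M_X$. It is globally generated, so a generic section
vanishes on a smooth curve $C\in\phi^{-1}(\EEE)$. By Lemma \ref{kernel}, the
map $a_C=d\psi_\EEE\circ d\phi_C$ has rank at least $14-7=7$. Since $M_X$ is
smooth of dimension 7, $d\psi_\EEE$ is injective. Thus $\psi$ is unramified,
hence quasi-finite, and the components of its image have dimension 7. Each
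fiber of $\Phi$ is the union of finitely many fibers of $\phi$.
\end{proof}

\begin{corollary}
For generic $X$, the Kodaira dimension of each component of $M_X$ is at least
$0$.
\end{corollary}

\begin{proof}
Let $Z$ be a smooth projective compactification of a component. As $J^2(X)$ is
an Abelian variety, $\psi$ extends to a morphism on $Z$. Its differential has
rank 7 at a generic point, so some invariant holomorphic 7-form on $J^2(X)$
pulls back to a non-zero section of $\omega_Z$.
\end{proof}

\end{document}
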